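# Estimating Metric Steiner Forest within a Factor 2 + η in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We are given k terminal pairs and query access to the distances of an arbitrary metric. For every fixed η > 0, we estimate the cost of an optimal Steiner forest within a factor 2 + η in Õ(k) time. The best factor previously known with subquadratically many queries was O(log k). Our running time is optimal up to polylogarithmic factors. By known lower bounds for Steiner tree, the constant 2 is optimal for near-linear time.

## 1. Introduction

An instance of *metric Steiner forest* consists of an N-point metric (V, d) and k pairs of points. The optimum OPT is the least total length of a set of edges on V that connects every pair. The algorithm knows the pairs and may query one distance at a time. The task is to estimate OPT. An *α-estimate* is a number in [OPT, α·OPT].

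### Previous results

Czumaj and Sohler [CS09] estimate the weight of a metric minimum spanning tree within 1 + η in near-linear time. This gives a (2 + η)-estimate for Steiner *tree*.

Mahabadi, Roghani, Tarnawski and Vakilian [MRTV26a] gave the first sublinear algorithm for Steiner *forest*, with factor O(log k). They also showed that their approach cannot give a better factor. Later work improved only the running time.

| Source | Factor | Time |
|---|---|---|
| [MRTV26a] | O(log k) | Õ(N^{3/2}) |
| Kiss and Kooroshnezhad (see [MT26]) | O(log k) | Õ(N^{4/3}) |
| Mahabadi and Tarnawski [MT26] | O(log k) | Õ(k) |
| **This paper** | **2 + η** | **Õ(k)** |

To our knowledge, no constant factor was known with subquadratically many queries.

### Our result

**Theorem 1.** For every η ∈ (0,1], there is a randomized algorithm that returns a (2 + η)-estimate of the metric Steiner forest cost with probability at least 2/3. Its worst-case time and query complexity are k·poly(log k, 1/η). It queries only distances between terminals.

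We count time with unit-cost arithmetic and random sampling. The bound does not depend on N or on the aspect ratio of the metric. Taking a median of independent runs amplifies the success probability. We have not optimized the polynomial.

The theorem is tight in two senses.

* **Time.** Any finite factor needs Ω(k) queries, since a single hidden far-away terminal can determine the cost.
* **Factor.** Steiner tree is the special case in which one terminal is paired with all the others. Chen, Khanna and Tan [CKT23] showed that a (2 − η)-estimate for Steiner tree needs Ω̃(k^{6/5}) queries. For all fixed η ∈ (0,1) and γ > 0, this was improved in [MRTV26b] to Ω(N^{3/2−γ}), on instances with k = Θ(N).

So 2 is exactly the threshold for near-linear-time estimation of Steiner forest.

### Approach

Our handling of dense regions echoes the approach that Chen, Kannan and Khanna [CKK20] used for TSP. They bound the optimum on both sides by counts that can be estimated by sampling and local tests. They also exploit the freedom in the choice of what is counted. Any maximal matching serves their purpose, so they first dispose of the high-degree vertices, and then simulate a greedy process locally on the sparse remainder.

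Our greedy process is primal–dual moat growing [AKR95, GW95], in the timed form of Könemann, Leonardi, Schäfer and van Zwam [KLSZ08]. The obstacle to simulating such a process was identified in [MRTV26a]: exploring a region costs its volume, while OPT may pay only for its radius.

We overcome this with two kinds of freedom. Deleting terminals keeps the dual value a lower bound on OPT. Extending lifetimes keeps twice the dual value an upper bound. We estimate a quantity that lies between these two modified processes.

1. **Sparse regions are deleted.** We draw a random sample at every scale. Terminals far from the sample contribute little.
2. **Dense regions are not explored.** A region with many sample points contains a point of a small hitting set. In the analysis we give these points long lifetimes, which lets the region be treated as one point.
3. **The remainder is simulated locally.** It has polylogarithmic overlap at every scale, so we can build a sparse graph representing it in Õ(k) time.

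Several standard ideas also enter. Counting components across thresholds and sampling by inverse density go back to [CRT05, CS09]. Covering high-degree elements by a small hitting set appears in [CKT23]. Our local graph is a variant of the net-tree spanner [GGN06]. Treating dense balls separately is familiar from approximation schemes in doubling metrics [BGK12, CHJ16]. The proof of Theorem 1 below is self-contained.

### Notation

Discard pairs at distance zero, and return 0 if no pair remains. Give each pair its own two labelled terminals. Let X be the resulting set of n ≤ 2k terminals. Distinct terminals may be at distance zero.

Write v̄ for the mate of v, and set

$$\tau(v)=d(v,\bar v)/2,\qquad D=\max_v\tau(v),\qquad B(c,r)=\{u\in X:d(c,u)\le r\}.$$

Then 2D ≤ OPT ≤ nD. Fix a total order ≺ on X in which τ is nonincreasing. We say that u is *earlier* than v if u ≺ v.

Put ε = η/100. From now on, Õ hides factors polynomial in log n and 1/ε.

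## 2. Moat growing

A *system* is a finite graph with edge lengths ℓ ≥ 0 and vertex lifetimes σ(x) ∈ [0,∞]. Each vertex x has a radius ρ_x(s), with ρ_x(0) = 0. At time s:

* An edge xy is *tight* if ρ_x(s) + ρ_y(s) ≥ ℓ(xy).
* The *clusters* are the connected components of the tight edges.
* A vertex x is *alive* if s < σ(x). A cluster is *active* if it contains an alive vertex.
* All radii in active clusters grow at rate 1. The other radii stay fixed.

Clusters only merge, and there are finitely many merges and deaths. Let act(s) be the number of active clusters at time s. The *value* of the system is Y = ∫₀^∞ act(s) ds.

For K ⊆ X, we write (K, σ) for the system on the complete graph on K with lengths d. Its value is Y(K, σ).

We use four elementary facts.

**(M1)** If A is a cluster at time s, then up to time s its vertices evolve as in the system induced on A. Also, truncating lifetimes at s changes no radius or cluster up to time s.

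**(M2)** While the ends of an edge are in different clusters, their total growth is at most the length of the edge.

**(M3)** If ρ_x(s) + ρ_y(s) is at least the shortest-path distance dist(x,y), then x and y are in the same cluster at time s.

To see (M3), note that |ρ_p − ρ_q| ≤ ℓ(pq) for every edge pq. This is clear until the edge becomes tight, and afterwards the difference is constant. Hence each edge pq of a shortest path from x to y satisfies

$$\rho_p+\rho_q\ge \rho_x-\operatorname{dist}(x,p)+\rho_y-\operatorname{dist}(q,y)\ge \ell(pq).$$

**(M4)** A system with m distinct lifetimes can be simulated up to a given time by O(m) runs of Dijkstra's algorithm.

To see (M4), consider an interval [s,s′) on which the set A of alive vertices is constant. Give each edge xy the residual length max{0, ℓ(xy) − ρ_x(s) − ρ_y(s)}. A vertex is frozen until an active cluster reaches it, and it then grows until s′. So x starts to grow at time s plus its residual distance from A, provided that this time is less than s′.

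### 2.1 Bounds on OPT

The next two lemmas are versions of the analyses in [GW95, KLSZ08].

**Lemma 2.** If σ ≥ τ on X, then OPT ≤ 2Y(X, σ).

*Proof.* Build a forest F by adding, whenever clusters merge (including at time 0), a minimal set of tight edges that merges them. Every cluster spans a subtree of F.

Both v and v̄ grow until time τ(v), so they share a cluster by then. Thus F connects every pair, and no inactive cluster separates a pair. Let F′ be the union of the paths in F that join the pairs.

Fix a time s and contract the clusters. This turns F′ into a forest. No inactive cluster has degree exactly one in it, because a path using that edge would join a pair that the cluster separates. The non-isolated vertices of a forest have average degree below 2. So the active clusters have total degree at most 2·act(s).

The length of an edge of F′ equals the total growth of its ends before they merged. Integrating the degree bound therefore shows that F′ has length at most 2Y(X, σ). ∎

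Fix an optimal forest. For its j-th tree, let w_j be its length, X_j its set of terminals, and D_j the maximum of τ on X_j.

Take a pair in X_j at distance 2D_j. There is a walk between these two terminals that uses their tree path once and every other tree edge twice. Shortcutting it gives a Hamiltonian path P_j of X_j with

$$\operatorname{length}(P_j)\le 2w_j-2D_j. \tag{1}$$

**Lemma 3.** For every K ⊆ X_j, we have Y(K, τ) ≤ w_j.

*Proof.* Shortcut P_j to a path on K. Each cluster is left by at least two path edges, minus one for each end of the path that it contains. Summed over the active clusters, this count is at least 2·act(s) − 2.

No cluster is active from time D_j on. Integrating over [0,D_j) and using (M2) gives 2Y(K,τ) − 2D_j ≤ length(P_j). Now apply (1). ∎

### 2.2 Comparing two systems

The next lemma says that moving a vertex is harmless if its lifetime is much longer than the distance moved. The errors do not accumulate along paths.

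**Lemma 4 (comparison).** Let J and J′ be systems, with primes denoting quantities in J′. Let φ map the vertices of J to vertices of J′. Let α ≥ 1, and let δ assign each vertex of J a number in [0,Δ]. Suppose that

* **(C1)** dist′(φx, φy) ≤ αℓ(xy) + δ(x) + δ(y) for every edge xy of J;
* **(C2)** max{σ′(φx), σ′(φy)} ≥ ασ(x) + δ(y) for all vertices x, y of J, including x = y.

Then each cluster of J at time s is mapped into a single cluster of J′ at time αs + Δ. Moreover, ρ′_{φx}(αs + Δ) ≥ αρ_x(s) for all x.

*Proof.* By scaling the lengths and lifetimes of J, we may assume α = 1. For a vertex set A, let δ(A) be the maximum of δ on A. Call A *good at s* if φ(A) lies in one cluster of J′ at time s + δ(A), and

$$\rho'_{\varphi x}(s+\delta(A))\ge \rho_x(s)+\delta(x)\qquad\text{for all }x\in A.$$

We show by induction over the events of J that every cluster at time s is good at s. This implies the lemma.

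*Start.* By (C2), σ′(φx) ≥ δ(x). So every singleton is good at 0.

*Merging.* Let A and A′ be good at s, and let an edge xy between them be tight at s. At time s + δ(A ∪ A′), the radii of φx and φy sum to at least ℓ(xy) + δ(x) + δ(y). By (C1) and (M3), they lie in one cluster. So A ∪ A′ is good at s.

*Growth.* Let A be good at s₁, and suppose it is a cluster throughout an interval [s₁,s₂) with no event in its interior. If A is inactive, its radii do not change, so it is good at s₂.

If A is active, some x ∈ A has σ(x) ≥ s₂. Apply (C2) to x and to a vertex y ∈ A with δ(y) = δ(A). It shows that φ(A) contains a vertex of lifetime at least s₂ + δ(A). Hence all of φ(A) grows throughout [s₁ + δ(A), s₂ + δ(A)), and A is good at s₂. ∎

Taking α = 1 and δ = 0 gives *monotonicity*: adding vertices or edges to a system never decreases a radius.

In our other applications we check the following condition:

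$$\sigma'(\varphi x)\ge(1+\varepsilon)\max\{\alpha\sigma(x),\ \delta(x)/\varepsilon\}\qquad\text{for all }x. \tag{C2′}$$

It implies (C2), because p + q ≤ (1+ε)·max{p, q/ε} for all p, q ≥ 0.

**Lemma 5 (one edge suffices).** Let J have a vertex o of infinite lifetime, with incident edges f₁,…,f_m. Let J_i be obtained by deleting all of these edges except f_i. If a vertex x ≠ o shares a cluster with o at time T in J, then it does so in some J_i.

*Proof.* Consider the vertices x ≠ o that eventually join the cluster of o in J, and let θ(x) be the time at which x joins. Before θ(x), the cluster of x avoids o, so the system induced on that cluster is contained in every J_i. By (M1), monotonicity and continuity,

$$\rho^{J}_x(\theta(x))\le\rho^{J_i}_x(\theta(x))\qquad\text{for every }i. \tag{2}$$

We claim that x has joined o by time θ(x) in some J_i. Take a path from o to x that is tight in J at time θ(x) and has as few edges as possible. Let yx be its last edge. We use induction, first on θ(x) and then on the number of edges of this path.

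If y = o, then yx is some f_i. The radius of o is the same in J and J_i. By (2), f_i is tight in J_i at time θ(x).

Otherwise, by induction, y has joined o by time θ(y) in some J_i. From then on, y grows at rate 1 in both J and J_i. Apply (2) to y and to x. At time θ(x), both radii are at least as large in J_i as in J. So yx is tight in J_i. ∎

## 3. Samples at every scale

Define

$$\nu(v,s)=|\{u\preceq v:d(u,v)\le 2s\}|,\qquad g(v)=\min\Big\{\tau(v),\ \tfrac12\min_{u\prec v}d(u,v)\Big\},$$

where an empty minimum is ∞. Thus g(v) > s if and only if τ(v) > s and ν(v,s) = 1. Put Λ = 1 + ln n.

**Lemma 6.** For every s > 0,

$$\sum_{v:\tau(v)>s}\frac1{\nu(v,s)}\le\frac{2\Lambda\,\mathrm{OPT}}s .$$

Consequently,

$$\sum_v\int_0^{\tau(v)}\frac{ds}{\nu(v,s)}\le 2\Lambda^2\,\mathrm{OPT}.$$

*Proof.* Among the terminals with τ > s, take a maximal set W with pairwise distances greater than s. In the system (W ∩ X_j, τ), all vertices remain active singletons until time s/2. Lemma 3 therefore gives |W| ≤ 2·OPT/s.

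Assign every terminal with τ > s to a point of W within distance s. Each resulting group has diameter at most 2s, so its i-th earliest member has ν ≥ i. Each group therefore contributes at most Λ to the sum. This proves the first bound.

The same sum is also at most n, and it vanishes for s ≥ OPT. Integrate over s, splitting at OPT/n. The result is at most (1 + 2Λ ln n)·OPT ≤ 2Λ²·OPT. ∎

### Parameters

Set a = 25/ε. Define *times* and *scales* by

$$t_i=(1+\varepsilon)^i\,\frac{\varepsilon D}{n},\qquad r_i=4^i\,\frac{\varepsilon t_0}{a}\qquad(i\ge0).$$

Let 𝒯 be the set of times below D, and let I = |𝒯|. We use only the scales that are at most D, and L denotes their number. Set

$$\lambda=\frac L\varepsilon,\qquad \kappa=1+\ln\big(n(I+1)\big),\qquad Q=\Big\lceil \frac{8aL\lambda\Lambda^2\kappa}{\varepsilon^2}\Big\rceil .$$

All of I, L, λ and Q are Õ(1). Since εt_i = t_{i+1} − t_i, every y ≥ 0 satisfies

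$$\sum_{i:\,t_i\le y}\varepsilon t_i\le(1+\varepsilon)y. \tag{3}$$

### The samples

For each scale r, the set S_r contains each terminal u with probability

$$p_r(u)=\frac\lambda r\int_0^{\min\{\tau(u),\,r/\lambda\}}\frac{ds}{\nu(u,s)}.$$

All these choices are independent. By the definition of g and by Lemma 6,

$$p_r(u)\ge\min\{1,\lambda g(u)/r\},\qquad \mathbb E|S_r|\le 2\lambda\Lambda^2\,\mathrm{OPT}/r. \tag{4}$$

We never compute the probabilities or list the samples. Memberships are generated on demand and stored.

**Lemma 7 (scanning).** Suppose we are given an array W of M terminals, and a sequence of at most M terminals u, each with B(u,r) ⊆ W. We can reveal their memberships in S_r, in order, until the sequence ends or Q members have been seen. This takes expected time O(MQ), conditional on any previously revealed memberships.

*Proof.* To generate a new membership for u, draw s uniformly from [0, r/λ). If s ≥ τ(u), answer no. Otherwise inspect W in a fresh random order, generated incrementally, until a terminal w ⪯ u with d(u,w) ≤ 2s appears. Answer yes if and only if w = u.

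Since 2s ≤ r, all ν(u,s) eligible terminals lie in W. Given s < τ(u), the answer is yes with probability 1/ν(u,s). The expected number of inspections is (M+1)/(ν(u,s)+1) ≤ M/ν(u,s).

So, whatever the history, the answer is yes with probability p_r(u), and the expected cost is O(1 + M·p_r(u)). The expected sum of p_r(u) over the memberships that we generate equals the expected number of new yes answers. That number is at most Q. ∎

## 4. The local test

Call (v,t) a *candidate* if t ∈ 𝒯 and g(v) > t. For each candidate we define a bit Test(v,t). Informally, it says whether v is still the earliest terminal of its cluster at time t. Ties are broken by fixed rules, so the bit is a deterministic function of the samples.

Let R be the largest scale with aR ≤ εt. Then

$$aR/\varepsilon\le t<4aR/\varepsilon. \tag{5}$$

By (4), v ∈ S_r for every scale r ≤ R.

### The system G(C)

Let C be a set with v ∈ C ⊆ S_R. The vertices of G(C), called *nodes*, are pairs (c,r) with *center* c ∈ S_r and scale r ≤ R. They are generated from the top down.

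* The *top* nodes are (c,R) for c ∈ C.
* A node (c,r) with r > r₀ is *heavy* if |S_{r/4} ∩ B(c,(a−1)r)| ≥ Q.
* A node is *final* if it is heavy or has scale r₀. Final nodes have no children.
* The children of any other node (c,r) are the nodes (c′,r/4) with c′ ∈ S_{r/4} ∩ B(c,5r/4). A node with several parents is stored once.

There are three kinds of edges. We join each parent to its children. We join any two top nodes. We join any two nodes of the same scale r whose centers are within distance ar. The length of an edge is the distance between the two centers.

For a final node x = (c,r), put

$$b(x)=\max\Big\{\frac{ar}\varepsilon,\ \max_{u\in B(c,r)}\min\{\tau(u),t\}\Big\}\in[t_0,t].$$

Its lifetime σ(x) is the smallest t_i that is at least (1+ε)²b(x). Hence

$$(1+\varepsilon)^2b(x)\le\sigma(x)\le(1+\varepsilon)^3b(x). \tag{6}$$

All other nodes have lifetime 0.

### The procedure Test(v,t)

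Set T = (1+2ε)t and C = {v}. Repeat the following steps.

1. Let Z = {u : u ≺ v} ∪ (S_R ∖ C). If Z is empty, return 1. Otherwise, for each c ∈ C, let z(c) be a point of Z nearest to c.
2. For each c ∈ C, form a system G_c from G(C). Add a root o of infinite lifetime, joined only to (c,R), by an edge of length d(c,z(c)). Say that c *succeeds* if (v,R) and o share a cluster of G_c at time T.
3. If no c succeeds, return 1. Otherwise take a successful c and *select* z = z(c).
4. If z ≺ v, return 0. Otherwise add z to C. If now |C| = Q, return 0; we call this an *overflow*.

**Lemma 8.** With freshly generated samples, Test(v,t) runs in expected time Õ(n).

*Proof.* There are fewer than Q iterations, and |C| < Q at the start of each. We bound the cost of one iteration.

*Nearest points.* To find z(c), sort X by distance from c and scan until a point of Z appears. The scan meets at most |C| + 1 ≤ Q members of S_R. By Lemma 7 with W = X, it takes expected time Õ(n). It also detects whether Z is empty.

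*Overlap.* We claim that for each scale r, each terminal u lies in B(c,ar) for at most Q nodes (c,r). At the top scale this holds because |C| < Q.

For a lower scale r/4, suppose that some node (c′,r/4) has d(u,c′) ≤ ar/4. Let (c,r) be a parent of it. The center of every such node lies in S_{r/4}, and its distance from c is at most 5r/4 + ar/2 ≤ (a−1)r. Since (c,r) is not heavy, there are fewer than Q such nodes. This proves the claim.

*Building G(C).* Store the array B(c,ar) with each node (c,r). By the claim, the arrays of one scale have total size at most nQ. The top arrays are computed directly.

Consider a node (c,r) with r > r₀ whose array has size M. Every u ∈ B(c,(a−1)r) has B(u,r/4) ⊆ B(c,ar). So, in expected time O(MQ), Lemma 7 decides whether the node is heavy and otherwise lists its fewer than Q children.

Each child satisfies B(c′,ar/4) ⊆ B(c,ar), so its array is obtained by filtering the parent's array. The edges within each lower scale can be read from the arrays. In total, G(C) has O(nQL) edges and is built in expected time O(nQ²L).

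*Simulation.* Each G_c has O(I) distinct lifetimes. By (M4), it can be simulated in time Õ(n). ∎

## 5. The test approximates OPT

In this section all tests are evaluated on one common family of samples. Define

$$F_t=|\{v:\ (v,t)\text{ is a candidate and Test}(v,t)=1\}|,\qquad \Phi=\sum_{t\in\mathcal T}\varepsilon t\,F_t .$$

**Proposition 9.** (1/2 − 5ε)·OPT ≤ 𝔼Φ ≤ (1 + 3ε)·OPT.

### 5.1 The upper bound

We first show that the test detects every merge caused by terminals that lie close to the samples.

**Lemma 10.** Let (v,t) be a candidate with top scale R. Let K ⊆ X contain v, and suppose that d(u,S_r) ≤ r for all u ∈ K and all scales r ≤ R. If the cluster of v in (K, τ) at time t contains an earlier terminal, then Test(v,t) = 0.

*Proof.* An earlier terminal exists, so Z is never empty. It suffices to show that some c succeeds in every iteration.

Fix the current set C. Let G* be G(C) together with one root o and all the root edges from step 2. We apply Lemma 4 from (K, min{τ,t}) to G*, with α = 1 + ε and Δ = εt.

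*The map.* Call u ∈ K *outer* if u ≺ v or d(u,C) > R, and *inner* otherwise.

For outer u, set φu = o and δ(u) = 6R. Every outer u has d(u,Z) ≤ R. Indeed, either u ≺ v and so u ∈ Z, or a point of S_R within distance R of u exists and lies outside C.

For inner u, choose a top node whose center is within distance R of u. Whenever the current node (c,r) is not final, move to a node (c′,r/4) with c′ ∈ S_{r/4} and d(u,c′) ≤ r/4. This is a child of the current node, since d(c,c′) ≤ 5r/4. The chain ends at a final node φu, of some scale r(u). Set δ(u) = 6r(u).

The distance in G* from φu to the chain node of scale r is at most (5/4)(r + r/4 + ⋯) = 5r/3.

For u = v, choose every center of the chain to be v. Then φv is at distance 0 from (v,R). All values of δ are at most 6R ≤ εt.

*Condition (C1).* For two outer terminals there is nothing to prove.

Let w be inner, with top center c, and let u be outer. Then d(c,z(c)) ≤ d(w,u) + 2R. Hence

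$$\operatorname{dist}(\varphi w,o)\le 5R/3+d(w,u)+2R\le d(w,u)+\delta(u).$$

Now let u and w both be inner. Let r be the smallest scale in [max{r(u),r(w)}, R] with d(u,w) ≤ (a−2)r. If there is none, let r = R. The two chain nodes of scale r are equal or adjacent. Therefore

$$\operatorname{dist}(\varphi u,\varphi w)\le d(u,w)+2r+10r/3\le d(u,w)+6r.$$

If r = max{r(u),r(w)}, then 6r ≤ δ(u) + δ(w). Otherwise d(u,w) > (a−2)r/4 ≥ 6r/ε, so 6r ≤ ε·d(u,w). In both cases (C1) holds.

*Condition (C2′).* The root has infinite lifetime. For inner u, the number b(φu) is at least min{τ(u),t} and at least δ(u)/ε. So (6) gives (C2′).

By (M1) and Lemma 4, the nodes φv and o share a cluster of G* at time αt + Δ = T. The same is then true of (v,R) and o. By Lemma 5, some c succeeds. ∎

*Proof of the upper bound in Proposition 9.* Let K_j consist of the terminals u ∈ X_j with d(u,S_r) ≤ r for every scale r ≤ D_j.

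We first bound the g-weight of X_j ∖ K_j. Fix a scale r ≤ D_j. By (1), cutting P_j at intervals of length r partitions X_j into at most 2w_j/r pieces of diameter at most r. If d(u,S_r) > r, then the piece containing u misses S_r.

By (4), a piece of total g-weight m misses S_r with probability at most exp(−λm/r). Also, m·exp(−λm/r) ≤ r/(2λ). Summing over pieces and scales gives

$$\mathbb E\sum_{u\in X_j\setminus K_j}g(u)\le Lw_j/\lambda=\varepsilon w_j. \tag{7}$$

By (3), each v ∈ X_j ∖ K_j contributes at most (1+ε)g(v) to Φ.

For v ∈ K_j, let y(v) be the length of the initial time interval during which v is alive and is the earliest terminal of its cluster in (K_j, τ). A cluster is active exactly when its earliest terminal is alive. By Lemma 3,

$$\sum_{v\in K_j}y(v)=Y(K_j,\tau)\le w_j.$$

A candidate (v,t) with v ∈ K_j has R ≤ t < D_j, so Lemma 10 applies with K = K_j. Thus Test(v,t) = 1 implies t ≤ y(v). By (3), v contributes at most (1+ε)y(v) to Φ.

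Summing over j and using (7) gives 𝔼Φ ≤ (1+ε)²·OPT ≤ (1+3ε)·OPT. ∎

### 5.2 The lower bound

Fix the samples. We construct extended lifetimes that justify every answer 0. They are used only in the analysis.

For each scale r, consider the following subsets of S_r:

* the sets S_r ∩ B(c, 4(a−1)r), for c ∈ X, that have at least Q elements;
* the final set C of every test with top scale r that overflows.

There are at most n(I+1) such sets, and each has at least Q elements. They have a hitting set U_r ⊆ S_r with |U_r| ≤ κ|S_r|/Q. This follows from the greedy algorithm, since some point always hits at least a Q/|S_r| fraction of the remaining sets.

Define

$$h(u)=\max\big(\{t_0\}\cup\{4ar/\varepsilon:\ u\in U_r\}\big),\qquad \beta=(1+\varepsilon)^4,\qquad \tau^+(u)=\beta\max\{\tau(u),h(u)\}.$$

By (4) and the choice of Q,

$$\mathbb E\sum_u h(u)\le nt_0+\sum_r\frac{4ar}{\varepsilon}\cdot\frac\kappa Q\cdot\frac{2\lambda\Lambda^2\,\mathrm{OPT}}r\le2\varepsilon\,\mathrm{OPT}. \tag{8}$$

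**Lemma 11.** If Test(v,t) = 0, then the cluster of v in (X, τ⁺) at time βt contains either a terminal earlier than v or a terminal u with h(u) ≥ t.

*Proof.* We first prove the following claim.

> Let z be selected in some iteration, and suppose that max{τ(z),h(z)} ≥ t. Then z and v share a cluster of (X, τ⁺) at time βt.

Take the successful system G_c of that iteration, and truncate the lifetime of its root to T. We map it into (X, τ⁺) as follows.

Send the root to z, and send each non-final node to its center. For these vertices set δ = 0.

Send each final node x = (c′,r) to a terminal φx ∈ B(c′,ar) with

$$\max\{\tau(\varphi x),h(\varphi x)\}\ge b(x),$$

and set δ(x) = ar. Such a terminal exists in each of the possible cases:

* If b(x) = min{τ(u),t} for some u ∈ B(c′,r), take u.
* If b(x) = ar/ε and r = r₀, then b(x) = t₀. Take c′.
* If b(x) = ar/ε and x is heavy, take a point of U_{r/4} in B(c′,(a−1)r). It has h ≥ ar/ε.

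If (v,R) is final, we choose v as its image. This is allowed because τ(v) > t ≥ b(v,R). So (v,R) is mapped to v in all cases.

We apply Lemma 4 with α = 1 and Δ = εt, which bounds δ by (5). Condition (C1) follows from the triangle inequality.

Condition (C2′) is trivial for non-final nodes. For the root it holds because τ⁺(z) ≥ βt ≥ (1+ε)T. For a final node x it follows from (6), since τ⁺(φx) ≥ βb(x) and δ(x)/ε ≤ b(x).

Hence v and z share a cluster at time T + εt ≤ βt. This proves the claim.

Suppose now that the test stopped because z ≺ v. Then τ(z) ≥ τ(v) > t, and the claim applies.

Otherwise the test overflowed, so its final set C contains a point z ∈ U_R. By (5), h(z) ≥ 4aR/ε > t. Either z = v, or z was selected in some iteration and the claim applies. ∎

*Proof of the lower bound in Proposition 9.* Put F_{t_i} = 0 for t_i ≥ D. Let s ∈ [t_i, t_{i+1}). Consider an active cluster of (X, τ⁺) at time βs that contains no terminal with h ≥ t_i.

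This cluster contains a terminal with τ > s. So its earliest terminal v has τ(v) > t_i, and in particular t_i ∈ 𝒯. An earlier terminal within distance 2t_i of v would have merged with v by time t_i. Hence g(v) > t_i, and (v,t_i) is a candidate. By Lemma 11, Test(v,t_i) = 1.

It follows that in (X, τ⁺),

$$\operatorname{act}(\beta s)\le F_{t_i}+|\{u:h(u)\ge t_i\}| .$$

For s < t₀, use act(βs) ≤ n. Integrating and applying (3) gives

$$Y(X,\tau^+)\le\beta\Big(\varepsilon D+\Phi+(1+\varepsilon)\sum_u h(u)\Big).$$

By Lemma 2, the left side is at least OPT/2. Take expectations, and use (8), D ≤ OPT/2 and 1/β ≥ 1 − 4ε. This yields

$$\mathbb E\Phi\ge\frac{\mathrm{OPT}}{2\beta}-3\varepsilon\,\mathrm{OPT}\ge\Big(\frac12-5\varepsilon\Big)\mathrm{OPT}.\qquad∎$$

## 6. The estimator: proof of Theorem 1

Write μ = 𝔼Φ. Since ε ≤ 1/100, Proposition 9 gives μ ≥ 0.45·OPT ≥ 0.9D. It remains to estimate μ. Computing τ and the order ≺ takes time O(k log(2k)).

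### One trial

A trial takes a guess Γ ≥ D. For each t ∈ 𝒯 and each v with τ(v) > t, it picks the pair (v,t) independently with probability t/Γ. For each picked pair it does the following.

1. Inspect X in random order, stopping if a terminal u ≺ v with d(u,v) ≤ 2t appears.
2. If no such terminal exists, then (v,t) is a candidate. Run Test(v,t) with its own fresh samples.

The trial outputs εΓ times the number of tests that return 1.

By linearity of expectation, the output has mean μ. It is εΓ times a sum of independent indicator variables, so its variance is at most εΓμ.

Step 1 takes expected time O(n/ν(v,t)). Step 2 runs only if ν(v,t) = 1, and then takes expected time Õ(n) by Lemma 8. By Lemma 6, the expected time of a trial is at most

$$O(nI)+\tilde O(n)\sum_{t\in\mathcal T}\frac t\Gamma\sum_{v:\tau(v)>t}\frac1{\nu(v,t)}\ \le\ \tilde O(n)\Big(1+\frac{\mathrm{OPT}}\Gamma\Big). \tag{9}$$

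### Choosing the guess

Try Γ = 2^j·D for j = ⌈log₂ n⌉, …, 0, in this order. For each guess, let μ̂_Γ be the average of m = ⌈100(2 + log₂ n)/ε⌉ independent trials. Stop as soon as μ̂_Γ ≥ Γ or Γ = D. Call the last average μ̂.

For the analysis, imagine that the trials for all guesses are drawn in advance. By Chebyshev's inequality, each guess violates

$$|\hat\mu_\Gamma-\mu|\le\varepsilon\max\{\mu,\Gamma\} \tag{10}$$

with probability at most 1/(εm). So (10) holds for all guesses with probability at least 0.99.

*Accuracy.* Assume (10) for all guesses. If we stop because μ̂_Γ ≥ Γ, then Γ ≤ μ/(1−ε) ≤ 2μ. If we stop because Γ = D, then again Γ ≤ 2μ. In both cases |μ̂ − μ| ≤ 2εμ.

The algorithm outputs

$$\widehat{\mathrm{OPT}}=\frac{2\hat\mu}{(1-2\varepsilon)(1-10\varepsilon)}.$$

By Proposition 9,

$$\mathrm{OPT}\le\widehat{\mathrm{OPT}}\le\frac{2(1+2\varepsilon)(1+3\varepsilon)}{(1-2\varepsilon)(1-10\varepsilon)}\,\mathrm{OPT}\le(2+42\varepsilon)\,\mathrm{OPT}\le(2+\eta)\,\mathrm{OPT}.$$

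*Time.* Under (10), the search stops no later than the first guess with Γ ≤ (1−ε)μ. The initial guess is at least nD ≥ OPT. Every later guess that is used exceeds (1−ε)μ/2 ≥ OPT/5.

By (9), the expected total time of the trials for all guesses Γ ≥ OPT/5 is at most a bound Õ(n) that depends only on n and ε. Abort the algorithm if it exceeds 100 times this bound. By Markov's inequality, this adds at most 0.01 to the failure probability.

The algorithm therefore runs in worst-case time k·poly(log k, 1/η) and succeeds with probability at least 0.98. All of its queries are between terminals. This proves Theorem 1. ∎

## References

[AKR95] A. Agrawal, P. Klein, R. Ravi. When trees collide: an approximation algorithm for the generalized Steiner problem on networks. *SIAM J. Comput.* 24, 1995.

[BGK12] Y. Bartal, L.-A. Gottlieb, R. Krauthgamer. The traveling salesman problem: low-dimensionality implies a polynomial time approximation scheme. STOC 2012.

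[CHJ16] T.-H. H. Chan, S. Hu, S. H.-C. Jiang. A PTAS for the Steiner forest problem in doubling metrics. FOCS 2016. arXiv:1608.06325.

[CKK20] Y. Chen, S. Kannan, S. Khanna. Sublinear algorithms and lower bounds for metric TSP cost estimation. ICALP 2020.

[CKT23] Y. Chen, S. Khanna, Z. Tan. Query complexity of the metric Steiner tree problem. SODA 2023. arXiv:2211.03893.

[CRT05] B. Chazelle, R. Rubinfeld, L. Trevisan. Approximating the minimum spanning tree weight in sublinear time. *SIAM J. Comput.* 34, 2005.

[CS09] A. Czumaj, C. Sohler. Estimating the weight of metric minimum spanning trees in sublinear time. *SIAM J. Comput.* 39, 2009.

[GGN06] J. Gao, L. Guibas, A. Nguyen. Deformable spanners and applications. *Comput. Geom.* 35, 2006.

[GW95] M. Goemans, D. Williamson. A general approximation technique for constrained forest problems. *SIAM J. Comput.* 24, 1995.

[KLSZ08] J. Könemann, S. Leonardi, G. Schäfer, S. van Zwam. A group-strategyproof cost sharing mechanism for the Steiner forest game. *SIAM J. Comput.* 37(5):1319–1341, 2008.

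[MRTV26a] S. Mahabadi, M. Roghani, J. Tarnawski, A. Vakilian. Sublinear metric Steiner forest via maximal independent set. SODA 2026. arXiv:2510.11627.

[MRTV26b] S. Mahabadi, M. Roghani, J. Tarnawski, A. Vakilian. Tight bounds for sublinear metric Steiner tree. arXiv:2611.11986, 2026.

[MT26] S. Mahabadi, J. Tarnawski. Improved sublinear algorithms for maximal independent set and metric Steiner forest. arXiv:2610.06053, 2026.
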